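# Exact Bounds on the Parametric Excitation of Integrable 1D Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two integrable 1D gases, an equal-mass impurity in a Fermi gas and the Lieb-Liniger gas, are insensitive to a slow modulation of their repulsive coupling $g$. This holds for any atom number $N$ and in every eigenstate. The dynamic structure factor equals $\omega^4$ times a measure of polynomially bounded weight. For the impurity on a long ring of length $L$ the bound is of order $(L/g)^3$, independent of $N$ and of the energy. It is attained up to a constant, which fixes the threshold frequency at $g/L$. For bosons at fixed density the bound is $O(N^5\log^4N)$, and the power four cannot be raised. It follows that every eigenstate survives a polynomially slow modulation of finite amplitude, in spite of level crossings.

---

Ultracold atoms in tight waveguides realize integrable many-body Hamiltonians with a tunable interaction. Examples are the Lieb-Liniger Bose gas [1] and McGuire's model of an impurity among fermions [2]. Such gases can stay far from equilibrium for the duration of an experiment [3], so their highly excited states are of direct physical interest.

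How slowly must the interaction be varied to leave such a state intact? The level spacing is exponentially small and gives no useful answer. Colomé-Tatché and Petrov [4] computed the response to a modulated coupling for $N\le4$. In nonintegrable cases it stayed finite down to the level spacing. In both integrable models it was strongly suppressed, for bosons as $\omega^4$. They explained this by a two-body approximation that forbids transitions below $\omega\sim1/L^2$. Assuming that this persists at large $N$, they concluded that polynomially slow perturbations preserve the state.

Later numerical work on spin chains found the same suppression, together with a polynomial growth of the adiabatic gauge potential [5,6]. Free fermions have been treated analytically [7], and Bethe states can be prepared adiabatically with an auxiliary Hamiltonian built from conserved charges [8]. Individual matrix elements are also known. The contact form factor of the Lieb-Liniger gas contains a factor $\omega^2$ at equal momenta [9], and the same factor appears in a matrix element of the impurity model [10]. These factors do not by themselves imply suppression, because they multiply determinants that must be summed over exponentially many nearby states. To our knowledge this sum has not been bounded in either model.

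In this Letter we bound it for every eigenstate and every $N$. We show that the same determinants give the derivatives of the initial wave function with respect to its rapidities. Bessel's inequality then replaces the sum over final states by the norms of these derivatives. For the impurity the norms are elementary. For bosons we obtain them from an inequality that extends Gaudin's norm formula off shell.

Consider $N$ atoms of unit mass on a ring of circumference $L$, with $\hbar=1$ and

$$H=-\frac12\sum_{i=1}^N\partial_i^2+gF,\qquad g>0. \tag{1}$$

For an impurity among $N-1$ identical fermions, $F=\sum_{i<N}\delta(x_i-x_N)$. For bosons, $F=\sum_{i<j}\delta(x_i-x_j)$. Let $\psi_\nu$ be a normalized Bethe eigenstate of energy $\varepsilon_\nu$, and write $\omega_\eta=\varepsilon_\eta-\varepsilon_\nu$ and $F_{\eta\nu}=\langle\psi_\eta|F|\psi_\nu\rangle$. A weak modulation $2\delta g\cos\omega t$ depletes $\nu$ at the rate $2\pi\delta g^2[S(\omega)+S(-\omega)]$. The dynamic structure factor $S$ and its inverse fourth moment are

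$$S(\omega)=\sum_{\eta\ne\nu}|F_{\eta\nu}|^2\delta(\omega-\omega_\eta),\qquad \mathcal M=\sum_{\omega_\eta\ne0}\frac{|F_{\eta\nu}|^2}{\omega_\eta^4}. \tag{2}$$

Our main result is that, for all $N$, $L$, $g>0$ and $\nu$, the structure factor has no weight at $\omega=0$ and

$$\mathcal M\le\frac7{36}\,\frac{L^3}{g^3}\Big(1+\frac{12}{gL}\Big)\qquad\text{(impurity)}, \tag{3}$$

$$\mathcal M\le C\,\frac{NL^4}{g^2}\,\Gamma^6\log^4(eN\Gamma),\qquad \Gamma=1+\frac{2N}{gL}\qquad\text{(bosons)}. \tag{4}$$

Here and below $C$ denotes absolute constants, and $X\asymp Y$ means $C^{-1}Y\le X\le CY$. The total weight of $S$ in $|\omega|\le\Omega$ is therefore at most $\mathcal M\Omega^4$. By contrast, a plateau extending down to the level spacing would make $\mathcal M$ exponentially large.

Both derivations use the same elementary identities. Differentiating the Schrödinger equation gives

$$F_{\eta\nu}=-\omega_\eta\langle\psi_\eta|\partial_g\psi_\nu\rangle,\qquad\eta\ne\nu. \tag{5}$$

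Only states with the same total momentum $P$ contribute. Let $k_l$ be the rapidities of $\nu$ and $p_j$ those of $\eta$, so that $P=\sum k_l$ and $\varepsilon_\nu=\frac12\sum k_l^2$. For any distinct $v_1,\dots,v_N$ put $Q_v(u)=\prod_l(u-v_l)$, and define $\zeta_l$ by

$$\frac{Q_p(u)}{Q_v(u)}=1+\sum_l\frac{\zeta_l}{u-v_l}. \tag{6}$$

Expanding at $u=\infty$ gives $\sum\zeta_l=\sum v_l-\sum p_j$. At $v=k$ we obtain

$$\sum_l\zeta_l=0,\qquad\sum_l\zeta_lk_l=-\omega_\eta,\qquad\sum_l\frac{\zeta_l}{k_l-p_j}=1. \tag{7}$$

The last identity is (6) at $u=p_j$, and holds whenever $p_j$ is not one of the $k_l$.

Let us begin with the impurity. We work at fixed $P$ in the coordinates $y_i=x_i-x_N\in[0,L]$. The Bethe equations are [2]

$$w(k_l)=\Lambda_\nu,\qquad w(k)=k-\frac g2\cot\frac{kL}2,\qquad\sum_lk_l=P. \tag{8}$$

The function $w$ increases from $-\infty$ to $\infty$ on each branch $2\pi m<kL<2\pi(m+1)$. A state is therefore fixed by $P$ and its $N$ occupied branches. There are also totally antisymmetric states, reached as $\Lambda\to-\infty$. They are annihilated by $F$ and do not contribute to (2).

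We write the known determinant wave function [11] using orbitals in $L^2[0,L]\oplus\mathbb C$,

$$\chi_k=\Big(\frac{\sqrt g\,e^{ik(y-L/2)}}{2\sin(kL/2)},\,1\Big),\qquad\langle\chi_p|\chi_k\rangle=\frac{w(k)-w(p)}{k-p}. \tag{9}$$

It reads $\Phi_k=\hat d\,(\chi_{k_1}\wedge\dots\wedge\chi_{k_N})$, where the fermionic operator $\hat d$ annihilates the extra level $\mathbb C$. The orbitals of one Bethe state are orthogonal, with

$$\|\chi_{k_l}\|^2=R_l=1+\frac{gL}{4\sin^2(k_lL/2)}.$$

Hence $\|\Phi_k\|^2=Z_\nu\prod_lR_l$, where $Z_\nu=\sum_l1/R_l$.

Suppose first that $\Delta=\Lambda_\nu-\Lambda_\eta\neq0$, and let $v$ be any real vector near $k$. The matrix of orbital overlaps is $O_{jl}=\Delta_l/(v_l-p_j)$, with $\Delta_l=w(v_l)-\Lambda_\eta$. By (6), the linear system $\sum_lO_{jl}c_l=1$ has the solution $c_l=\zeta_l/\Delta_l$. The operator $\hat d^\dagger\hat d$ has the matrix element $1$ between any two orbitals, so

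$$\langle\Phi_p|\Phi_v\rangle=\det O\,\sum_l\frac{\zeta_l}{\Delta_l}. \tag{10}$$

On-shell overlaps of this Cauchy type appear in Refs. [10,12]. By (7), the expression (10) vanishes at $v=k$. Its derivatives there are

$$\frac{\langle\psi_\eta|\partial_{k_l}\Phi_k\rangle}{\|\Phi_k\|}=D_\eta(\Delta-R_l\zeta_l),\qquad D_\eta=\frac{\det O}{\Delta^2\|\Phi_p\|\|\Phi_k\|}. \tag{11}$$

The case $\Delta=0$ follows by continuity, with $P$ treated as a real parameter. Indeed, $\Delta$ is analytic in $P$. It cannot vanish identically, because the functions $\partial k/\partial\Lambda$ on different branches are translates of one integrable function and hence linearly independent. The vector $(\Delta-R_l\zeta_l)_l$ never vanishes, since $\zeta\ne0$ and $\sum\zeta_l=0$. Thus $D_\eta$ has a limit for which the first relation in (11) holds. Orthogonality extends in the same way, including to the antisymmetric states.

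These orthogonal states are complete, by a continuation argument like that of Ref. [13]. Write $k_lL=2\pi m_l+2\beta_l$ with $m_1<\dots<m_N$ and $0\le\beta_l<\pi$. Momentum quantization gives $\sum\beta_l=\pi r$, with one state for each $r=0,\dots,N-1$. We have $\cot\beta_l=2(k_l-\Lambda)/g$, so as $g\to0$ at most one $\beta_l$ can stay away from $0$ and $\pi$. The value of the sum then forces the first $r$ to tend to $\pi$ and the rest to $0$.

A set of distinct limiting momenta thus arises from $N$ states, and a set with one repetition from one state. These are exactly the multiplicities of the free gas, so the Bethe states exhaust each free level at small $g$. The Hamiltonians (1) form a holomorphic family with compact resolvent, whose eigenprojections continue analytically along the real $g$ axis (Ref. [14], Ch. VII). The Bethe states are analytic for $g>0$, and completeness follows for all $g>0$.

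We now vary the coupling. Up to normalization, $\Phi_k$ depends on $g$ only through $k$. Equation (8) gives $R_l\partial_gk_l=\partial_g\Lambda_\nu+(k_l-\Lambda_\nu)/g$ and $\sum\partial_gk_l=0$. Inserting this in (11) and using (5) and (7), we find

$$\langle\psi_\eta|\partial_g\psi_\nu\rangle=\frac{\omega_\eta D_\eta}g,\qquad F_{\eta\nu}=-\frac{\omega_\eta^2D_\eta}g. \tag{12}$$

It remains to bound $\sum|D_\eta|^2$. Modulo $\Phi_k$ itself, differentiation in $k_l$ replaces the $l$th orbital by $\partial_k\chi_k+\frac L2\cot(kL/2)\chi_k$ at $k=k_l$. The squared norm of this vector is

$$\frac{gL^3}{48\sin^2(k_lL/2)}+\frac{L^2}4\cot^2\frac{k_lL}2\le R_l\Big(\frac{L^2}{12}+\frac Lg\Big).$$

Since $\|\hat d\|=1$, Bessel's inequality gives

$$\sum_{\eta\ne\nu}|D_\eta|^2(\Delta-R_l\zeta_l)^2\le\frac1{Z_\nu}\Big(\frac{L^2}{12}+\frac Lg\Big).$$

Dividing by $R_l$, summing over $l$ and using $\sum\zeta_l=0$, we get

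$$\sum_{\eta\ne\nu}|D_\eta|^2\Big[Z_\nu\Delta^2+\sum_lR_l\zeta_l^2\Big]\le\frac{L^2}{12}+\frac Lg. \tag{13}$$

The bracket cannot be small. Since $\eta\ne\nu$, some $p_j$ lies on a branch containing no $k_l$. A multiple of $2\pi/L$ then separates $p_j$ from each $k_l$, so $|\sin(k_lL/2)|\le L|k_l-p_j|/2$. We use this estimate on the two adjacent branches. When $n\ge1$ branches intervene we use $|k_l-p_j|\ge2\pi n/L$. This gives

$$\sum_l\frac1{R_l(k_l-p_j)^2}\le\frac4{gL}\cdot2\Big(\frac{L^2}4+\sum_{n\ge1}\frac{L^2}{4\pi^2n^2}\Big)=\frac{7L}{3g}. \tag{14}$$

The last identity in (7) and the Cauchy-Schwarz inequality now yield $\sum R_l\zeta_l^2\ge3g/7L$. Together with (12) and (13), this proves (3).

The bound (3) is sharp up to a constant. Let $\epsilon=1/gL$ be small and $N=2\lfloor gL\rfloor$. Take the state with $\Lambda_\nu=0$ whose roots lie on the branches $1,3,\dots,N-1$ and their mirror images. All roots are $O(g)$, so $R_l\asymp gL$ and $Z_\nu\asymp1$. Label the positive roots by $a=1,\dots,N/2$ and move $k_a$ to the next branch. At fixed $\Lambda$ this raises $P$ by $(2\pi/L)[1+O(\epsilon)]$. Since $\partial P/\partial\Lambda=Z\asymp1$, the momentum is restored for $\Delta\asymp1/L$. Each of the other roots then shifts by $-(\Delta/R_l)[1+O(\epsilon)]$.

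Let $\hat O$ be the overlap matrix of the normalized orbitals. By (9),

$$|\hat O_{aa}|\asymp\epsilon,\qquad\hat O_{jj}=1+O(\epsilon)\ \ (j\ne a),\qquad\hat O_{jl}=O\Big(\frac\epsilon{|j-l|}\Big)\ \ (j\ne l),$$

where $|j-l|$ is the distance in the ordered list of roots. Because $N\epsilon\le2$, the off-diagonal part has squared Hilbert-Schmidt norm $O(\epsilon)$. The minor without row and column $a$ is therefore of order one, and its Schur complement is $\hat O_{aa}+O(\epsilon^2)$. Hence

$$|D_\eta|=\frac{|\det\hat O|}{\Delta^2\sqrt{Z_\nu Z_\eta}}\asymp\frac Lg.$$

The symmetry $\sum k_l/R_l=0$ gives $\omega_\eta=2\pi k_a/L+O(L^{-2})$, which is of order $a/L^2$ once $a\ge C$. Summing over $a$, we obtain

$$\mathcal M\asymp\frac{L^3}{g^3},\qquad\frac1\Omega\int_0^\Omega S\,d\omega\ge\frac1C\Big(\frac{\Omega L}g\Big)^4\quad\text{for }\frac C{L^2}\le\Omega\le\frac gL. \tag{15}$$

For $gL\ge1$, Eq. (3) bounds the same average by $C(\Omega L/g)^3$ in every state. The response is thus always suppressed for $\Omega\ll g/L$, and in this example it is of order one at $\Omega\sim g/L$.

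We turn to the Lieb-Liniger model. Put $\theta(u)=2\arctan(u/g)$, $K=\theta'$ and $\ell=\Gamma L=L+2N/g$. For arbitrary rapidities $v$, let $\Phi_v$ be the symmetric function on $[0,L]^N$ given for $x_1<\dots<x_N$ by

$$\Phi_v=\frac1{\sqrt{N!}}\sum_{\pi\in S_N}\operatorname{sgn}\pi\,\exp\Big[i\sum_jv_{\pi j}x_j+\frac i2\sum_{j<l}\theta(v_{\pi l}-v_{\pi j})\Big]. \tag{16}$$

Define

$$z(u)=uL+\sum_l\theta(u-v_l),\qquad\phi_j=z(v_j),\qquad\sigma_j=(-1)^{N-1}e^{i\phi_j}.$$

The Bethe equations are $\sigma_j=1$. Each admissible set of distinct $\phi_j$ gives a unique real solution [15], and these states form an orthogonal basis [13]. Since $0<z'\le\ell$, their rapidities are spaced by at least $2\pi/\ell$. The Gaudin matrix $G_{jl}=\partial\phi_j/\partial v_l$ is $L$ plus a graph Laplacian with weights $K(v_j-v_l)$, so $G\ge L$.

We need three results of the algebraic Bethe ansatz [16]. The first concerns the entry $B=T_{12}$ of the monodromy matrix, whose vacuum eigenvalues are $a(u)=e^{-iuL/2}$ and $d(u)=e^{iuL/2}$. For distinct real $v_j$,

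$$\prod_jB(v_j)|0\rangle=c(v)\Phi_v,\qquad|c(v)|^2=g^N\prod_{j<l}\Big[1+\frac{g^2}{(v_j-v_l)^2}\Big],$$

with $c$ smooth.

The second is the Gaudin-Korepin formula [17]. It holds for any monodromy matrix with the same $R$ matrix and with $T_{21}=T_{12}^\dagger$ on the real axis. If $v$ is real and on shell, the Bethe vector has squared norm $|c(v)|^2\prod_ja(v_j)d(v_j)\det G$, with $L$ in $G_{jj}$ replaced by $-i\partial_u\log(d/a)$ at $v_j$. In particular, $\|\Phi_k\|^2=\det G(k)$.

The third is Slavnov's formula [18]. For $p$ on shell, and up to a smooth nonzero factor,

$$\langle\Phi_p|\Phi_v\rangle\propto\frac{\det[\partial\tau(v_l)/\partial p_j]}{\det[1/(v_l-p_j)]},\qquad\tau(u)=\frac{a(u)Q_p(u+ig)+d(u)Q_p(u-ig)}{Q_p(u)}. \tag{17}$$

The function $\tau$ is entire. For a polynomial $q$ put

$$(\mathcal Tq)(u)=a(u)q(u+ig)+d(u)q(u-ig)-\tau(u)q(u).$$

With $q_j=Q_p/(u-p_j)$ we have $Q_p\,\partial\tau/\partial p_j=-\mathcal Tq_j$. The ratio in (17) is thus $\pm\det[\mathcal Tq_j(v_l)]/\det[q_j(v_l)]$, which does not depend on the choice of basis $q_j$ of the polynomials of degree below $N$.

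We choose $q_j=Q_v/(u-v_j)$ instead, and divide column $l$ by $a(v_l)Q_v(v_l+ig)$. Then $\langle\Phi_p|\Phi_v\rangle\propto\det W$, where $W$ is smooth even when $v_l=p_j$, and

$$W_{jl}=\frac1{v_l-v_j+ig}-\frac{\sigma_l}{v_l-v_j-ig}\qquad(j\ne l).$$

Equation (6) says that $\sum\zeta_jq_j=Q_p-Q_v$. Since $\mathcal TQ_p=0$, it follows that $\sum_j\zeta_jW_{jl}=\sigma_l-1$. Null vectors of this kind underlie the usual proof of orthogonality. Multiplying by the adjugate matrix gives

$$\zeta^T\det W=(\sigma-1)^T\operatorname{adj}W.$$

At $v=k$ the matrix $W$ is symmetric and annihilates $\zeta\ne0$, so $\operatorname{adj}W=\kappa\,\zeta\zeta^T$ for some number $\kappa$. Differentiating the last display at $v=k$ gives $d\det W=i\kappa\sum\zeta_l\,d\phi_l$. Hence

$$\frac{\langle\psi_\eta|\partial_{k_l}\Phi_k\rangle}{\|\Phi_k\|}=D_\eta\,(G\zeta)_l, \tag{18}$$

where $D_\eta$ is $\kappa$ times a nonzero factor.

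The dependence on $g$ follows from scaling. Equation (16) implies $(g\partial_g+v\cdot\partial_v)\Phi_v=x\cdot\partial_x\Phi_v$, and the Bethe equations imply $G(g\partial_gk-k)=-Lk$. The term $x\cdot\partial_x$ has no matrix element between distinct states of equal momentum. Indeed, $\int\bar\psi_\eta\partial_1\psi_\nu\,dx_2\cdots dx_N$ is independent of $x_1$ by translation invariance, and its integral over $x_1$ is proportional to $\langle\psi_\eta|\psi_\nu\rangle=0$. With (5), (7) and (18) we obtain

$$\langle\psi_\eta|\partial_g\psi_\nu\rangle=\frac{L\omega_\eta D_\eta}g,\qquad F_{\eta\nu}=-\frac{L\omega_\eta^2D_\eta}g, \tag{19}$$

which recovers the factor $\omega^2$ of Ref. [9].

The main difficulty is the norm of $\partial_{k_l}\Phi_k$, because the $N!$ terms of (16) are not orthogonal. We first prove that, for any distinct real $v_j$,

$$\|\Phi_v\|^2\le\det\big[G(v)+\operatorname{diag}(s_j)\big],\qquad s_j=\sum_{l\ne j}\frac{|\sigma_j-\sigma_l|}{|v_j-v_l|}. \tag{20}$$

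The idea is to add integrable defects that put $v$ on shell.

We use the boundary Nevanlinna-Pick theorem [19]. Let $|b_j|=1$, and suppose that the matrix with diagonal entries $t_j$ and off-diagonal entries $i(1-b_j\bar b_l)/(v_j-v_l)$ is positive definite. Then some finite Blaschke product $b$ of the upper half plane satisfies $b(v_j)=b_j$ and $|b'(v_j)|\le t_j$. Diagonal dominance lets us take $b_j=\bar\sigma_j$ and any $t_j>s_j$.

Each factor of $b$ is realized by one site of the lattice Bose gas of Izergin and Korepin [16,20], with Lax matrix

$$\begin{pmatrix}J^0-i(u-\alpha)/g&-iJ^+\\ iJ^-&J^0+i(u-\alpha)/g\end{pmatrix}.$$

Here $\alpha$ is real and $J$ is the unitary $su(1,1)$ representation of any lowest weight $j_0>0$. The ratio of the vacuum eigenvalues is $[gj_0+i(u-\alpha)]/[gj_0-i(u-\alpha)]$, a Blaschke factor with an arbitrary zero. A diagonal twist supplies the constant phase. Let $T'$ be the product of these matrices. Its vacuum eigenvalues $a'$ and $d'$ satisfy $d'/a'=b$ and $a'd'=|d'|^2$ on the real axis.

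For the enlarged monodromy matrix $TT'$ the Bethe equations read $\sigma_jb(v_j)=1$, and they hold by construction. The squared norm of its Bethe vector is therefore

$$|c(v)|^2\prod_j|d'(v_j)|^2\det\big[G+\operatorname{diag}|b'(v_j)|\big].$$

Its creation operator is $T_{11}T'_{12}+BT'_{22}$. The first term raises the total occupation of the added sites, and the second conserves it. The component with all added sites empty is thus $c(v)\prod_jd'(v_j)\,\Phi_v$. The norm of a component cannot exceed that of the whole vector. Letting $t_j\to s_j$ proves (20).

Now move a single rapidity, $v_l=k_l+x$, and put $f(x)=\Phi_v/\|\Phi_k\|$. Equation (20), the concavity of $\log\det$ and $G\ge L$ give

$$2L\log\|f(x)\|\le\|G(v)-G(k)\|_1+\sum_js_j,$$

where $\|\cdot\|_1$ is the trace norm. Since $|K'|\le2/g^2$ and $\ell\ge2N/g$, the trace norm is at most $\ell^2|x|$. For $j\ne l$ we have $\sigma_j=\exp i[\theta(k_j-k_l-x)-\theta(k_j-k_l)]$, whose Lipschitz constant as a function of $k_j$ is at most $2|x|/g^2$. Pairs not containing $l$ therefore contribute at most $\ell^2|x|$ to $\sum s_j$.

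For pairs containing $l$ we have $|\sigma_j-\sigma_l|\le2\ell|x|$. By the spacing of the roots, those with $|v_j-v_l|\ge\pi/\ell$ contribute at most $C\ell^2|x|\log(eN)$. At most one root is closer, and only if $|x|>\pi/\ell$. Its term is at most $\ell\le\ell^2|x|$, because $z'\le\ell$. Altogether, for all real $x$,

$$\log\|f(x)\|\le A|x|,\qquad A=C\,\Gamma^2L\log(eN), \tag{21}$$

where we take $C\ge e$.

A Bernstein-type argument turns (21) into a bound on the derivative. The function $f$ is analytic for complex $|x|\le\rho_0=N/\ell\le g/2$. In this disk $|\theta'|\le8/3g$, so each exponential in (16) has modulus at most $e^{\ell|x|}\le e^N$. Since $\det G\ge L^N$, this gives the crude bound $\log\|f\|\le N+\frac12\log N!\le A\rho_0$. In the upper half disk consider the harmonic function

$$U(\rho e^{i\vartheta})=\rho\sin\vartheta+\frac{2\rho}\pi\Big[\sin\vartheta\,\log\frac{\rho_0}\rho+\Big(\frac\pi2-\vartheta\Big)\cos\vartheta\Big].$$

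It equals $|x|$ on the diameter. It is at least $\rho_0$ on the arc, because $\tan(\beta/2)\le2\beta/\pi$ for $0\le\beta\le\pi/2$. As $\log\|f\|$ is subharmonic,

$$\log\|f\|\le AU\le A\rho\,[2+\log(\rho_0/\rho)].$$

The same bound holds in the lower half disk. For $1/\rho=A\log(A\rho_0)$ the right side is at most $4$, and Cauchy's estimate gives

$$\frac{\|\partial_{k_l}\Phi_k\|}{\|\Phi_k\|}\le e^4A\log(A\rho_0)\le C\,\Gamma^2L\log^2(eN\Gamma). \tag{22}$$

Finally, some $p_j$ lies at least $\pi/2\ell$ away from all $k_l$. Otherwise the spacing of the roots would force $|p_j-k_j|<\pi/2\ell$ for all $j$, in increasing order. Then $|\phi_j(p)-\phi_j(k)|<(L+4N/g)\pi/2\ell\le\pi$, so the two states would have the same quantum numbers. For this distant root,

$$\sum_l\frac1{(k_l-p_j)^2}\le\frac{\ell^2}{2\pi^2}\sum_{n\ge0}\frac1{(n+1/4)^2}<\ell^2.$$

Equation (7) gives $\|\zeta\|\ge1/\ell$, and hence $\|G\zeta\|\ge1/\Gamma$. Applying Bessel's inequality to (18) and summing over $l$, we find

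$$\sum_\eta|D_\eta|^2\le CN\Gamma^6L^2\log^4(eN\Gamma).$$

With (19), this proves (4).

The power four in (4) cannot be raised, and there is no strict frequency gap. Take $N=3$ and the two states whose rapidities at $g=0$ are $(-19,0,19)$ and $(-11,-11,22)$, in units of $2\pi/L$. At $g=\infty$ they become $(-20,0,20)$ and $(-12,-11,23)$. The sums of squares go from $722<726$ to $800>794$, so the levels cross. At the crossing $Q_p-Q_k$ is a nonzero constant $q_0$. Thus all $\zeta_l\ne0$ and $\sum\zeta_lk_l^2=q_0$.

Write $K_{jl}=K(k_j-k_l)$. Eliminating $W_{33}$ with $W\zeta=0$, and using $(k_2-k_3)^2=4\varepsilon_\nu-3k_1^2$ and its permutations, we find

$$(\operatorname{adj}W)_{12}=-\frac{K_{12}K_{13}K_{23}}{\zeta_3}\Big(\frac{\zeta_1}{K_{23}}+\frac{\zeta_2}{K_{13}}+\frac{\zeta_3}{K_{12}}\Big)=\frac{3q_0K_{12}K_{13}K_{23}}{2g\zeta_3}\ne0.$$

Therefore $F_{\eta\nu}/\omega_\eta^2$ has a nonzero limit at the crossing. Transitions occur at arbitrarily low frequency, and every inverse moment of order above four is unbounded nearby.

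The bounds (3) and (4) also control the dynamics beyond linear response. Let $g(t)\ge g_0>0$ be smooth, with $|\dot g|\le\lambda$. Suppose that $\mathcal M\le\mu^2$ and $\varepsilon_\nu\le\mathcal E$ along the path, and enlarge $\mathcal E$ so that $\mathcal E\mu g_0\ge1$. Let $\Psi(t)$ be the exact solution that starts in $\psi_\nu$. It exists because the form domain of $H$ is independent of $g$ [21]. We claim that, up to a phase, at the final time

$$\|\Psi-\psi_\nu\|\le2\mu\lambda+\mu\int|\ddot g|\,dt+C\Big(\frac{\mu^5\lambda^2\mathcal E^3}{g_0^3}\Big)^{1/6}\int|\dot g|\,dt. \tag{23}$$

The proof uses a regularized corrector, as in the gapless adiabatic theorem of Avron and Elgart [22]. Write $\psi=\psi_\nu$, denote $\partial_g$ by a prime, and fix the phase by $\langle\psi|\psi'\rangle=0$. Put $h=H-\varepsilon_\nu$ and $V=F-\varepsilon_\nu'$. Equations (12) and (19) show that $\psi'$ has no component along degenerate states. Hence

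$$\psi'=h\xi,\qquad V\psi=-h^2\xi,\qquad\|\xi\|\le\mu.$$

Let $\|\varphi\|_+=\|(H+\mathcal E)^{1/2}\varphi\|$. Since $0\le F\le H/g$, the form $V$ has norm at most $1/g_0$ with respect to $\|\cdot\|_+$. In particular,

$$\sum_\eta\frac{|V_{\eta\nu}|^2}{\varepsilon_\eta+\mathcal E}\le\frac{2\mathcal E}{g_0^2}.$$

Split $\|\psi'\|_+^2=\sum(\varepsilon_\eta+\mathcal E)|V_{\eta\nu}|^2/\omega_\eta^2$ at $|\omega_\eta|=\mathcal E$. The lower part is at most $C\mathcal E^2\mu/g_0$ by Cauchy-Schwarz, and the upper part is at most $18\mathcal E/g_0^2$. Thus $\|\psi'\|_+^2\le C\mathcal E^2\mu/g_0$. This already bounds the fidelity susceptibility $\|\psi'\|^2$ of the state by $C\mathcal E\mu/g_0$.

For $0<\gamma\le\mathcal E$ put $\mathcal R=(h+i\gamma)^{-1}$ and $\xi_\gamma=-\mathcal R^2V\psi=\mathcal R^2h^2\xi$. The spectral theorem gives $\|\xi_\gamma\|\le\mu$ and $\|\psi'-h\xi_\gamma\|\le2\gamma\mu$. Moreover,

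$$\xi_\gamma'=\mathcal RV\mathcal R^2V\psi+\mathcal R^2V\mathcal RV\psi-\mathcal R^2V\psi'+\varepsilon_\nu''\mathcal R^2\psi.$$

Here $\|\mathcal RV\psi\|_+\le\|\psi'\|_+$, $\|\mathcal R(H+\mathcal E)^{1/2}\|\le\sqrt{3\mathcal E}/\gamma$ and $|\varepsilon_\nu''|\le2\sqrt{2\mathcal E}\,\|\psi'\|_+/g_0$. Each of the four terms is therefore at most $C(\mathcal E/g_0)^{3/2}\mu^{1/2}/\gamma^2$ in norm. The trial state $\psi+i\dot g\xi_\gamma$ obeys

$$(i\partial_t-h)(\psi+i\dot g\xi_\gamma)=i\dot g(\psi'-h\xi_\gamma)-\ddot g\xi_\gamma-\dot g^2\xi_\gamma'.$$

Duhamel's formula with $\gamma=\lambda^{1/3}(\mathcal E/g_0)^{1/2}\mu^{-1/6}$ gives (23). This choice satisfies $\gamma\le\mathcal E$ when $\mu\lambda\le1$, and otherwise (23) is trivial.

As an application, fix the density, the mean coupling and a bound on the initial energy per atom. Drive the gas with $g+2\delta g\cos\omega t$ for any fixed $2\delta g<g$. Since $0\le\varepsilon_\nu'\le\varepsilon_\nu/g$, we may take $\mathcal E=O(N)$. In both models, (23) shows that every such Bethe state is recovered after $n$ periods, with an error that vanishes as $N\to\infty$, provided $\omega\le N^{-8}n^{-3}$. This proves the polynomial stability anticipated in Ref. [4].

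Several questions remain open. Our results concern the integrable side of the comparison in Ref. [4], and the plateau for unequal masses still rests on numerics and random matrix theory. The size dependence of (3) is optimal, but we do not know whether that of (4) is, and we have not tried to optimize the exponents in (23). The inequality (20) uses only the norm formula and the existence of unitary defects of arbitrary width, so it may be useful in other integrable models as well.

---

[1] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[2] J. B. McGuire, J. Math. Phys. **6**, 432 (1965).

[3] T. Kinoshita, T. Wenger, and D. S. Weiss, Nature **440**, 900 (2006).

[4] M. Colomé-Tatché and D. S. Petrov, Phys. Rev. Lett. **106**, 125302 (2011).

[5] M. Pandey, P. W. Claeys, D. K. Campbell, A. Polkovnikov, and D. Sels, arXiv:2004.05043.

[6] H. Kim and A. Polkovnikov, arXiv:2308.09745.

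[7] B. Pozsgay, R. Sharipov, A. Tiutiakina, and I. Vona, arXiv:2402.12979.

[8] M. Lutz, L. Piroli, G. Styliaris, and J. I. Cirac, arXiv:2503.21741.

[9] L. Piroli and P. Calabrese, arXiv:1506.06539.

[10] F. T. Sant'Ana, arXiv:2611.32280. The combination $\omega_\eta^2D_\eta/g$ of Eq. (12) occurs there as one term of the matrix element of the squared impurity momentum.

[11] H. Castella and X. Zotos, Phys. Rev. B **47**, 16186 (1993).

[12] O. Gamayun and O. Lychkovskiy, arXiv:2404.02099.

[13] T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).

[14] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976).

[15] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).

[16] V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993).

[17] V. E. Korepin, Commun. Math. Phys. **86**, 391 (1982).

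[18] N. A. Slavnov, Theor. Math. Phys. **79**, 502 (1989); see also arXiv:1804.07350.

[19] D. Sarason, Integr. Equ. Oper. Theory **30**, 231 (1998); J. Agler, Z. A. Lykova, and N. J. Young, arXiv:1505.02415. We use the half-plane form, obtained by a Cayley transform.

[20] A. G. Izergin and V. E. Korepin, Dokl. Akad. Nauk SSSR **259**, 76 (1981).

[21] J. Kisyński, Studia Math. **23**, 285 (1964).

[22] J. E. Avron and A. Elgart, Commun. Math. Phys. **203**, 445 (1999).
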